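\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\trap}{\mathcal{T}}
\def\qed{{\hfill{\vrule height5pt width3pt depth0pt}\medskip}}

\title{\textbf{Infinitely many von K\'arm\'an swirling flows above a rotating disk}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that von K\'arm\'an's boundary value problem for the viscous flow above an infinite rotating disk has infinitely many solutions. For every $n\geq 0$ there is a solution with exactly $n$ cells in which the fluid moves away from the disk. We also prove that the classical solution is the only one without cells, and the only one in which the fluid rotates everywhere in the direction of the disk. Solutions with any given number of cells persist when the fluid at infinity rotates slowly in either direction. The proof is a shooting argument along a stable manifold, controlled by cone conditions, and it uses no computer.
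\end{abstract}

\section{Introduction.}

This paper answers the question of uniqueness for the steady viscous flow above an infinite rotating disk. Normalize the viscosity and the angular velocity of the disk to one. The velocity field with cylindrical components $(rf'(z),\,rg(z),\,-2f(z))$ solves the Navier--Stokes equations in the half-space $z>0$ provided
\begin{equation}\label{eq:vK}
 f'''+2ff''-(f')^2+g^2=s^2,\qquad g''+2fg'-2f'g=0.
\end{equation}
The fluid sticks to the disk and rotates with angular velocity $s$ far from it, so
\begin{equation}\label{eq:bc}
 f(0)=f'(0)=0,\quad g(0)=1,\qquad \lim_{z\to\infty}(f'(z),g(z))=(0,s).
\end{equation}

The case $s=0$ was posed by von K\'arm\'an \cite{K} in 1921 and solved numerically by Cochran \cite{C}. The parameter $s$ was added by Batchelor \cite{B}. McLeod proved that a solution exists for $s=0$ \cite{M1} and for $s>0$ \cite{M4}, and that none exists for $s=-1$ \cite{M3}. These works leave uniqueness open.

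In 1977 Zandbergen and Dijkstra \cite{ZD1} found a second solution numerically. Later computations and formal asymptotics \cite{D,LK} indicate an infinite sequence of branches, all of which cross $s=0$; see the survey \cite{ZD2}. Each branch has one more \emph{cell} than the previous one. By a cell we mean a maximal interval on which $f<0$, that is, a layer in which the fluid moves away from the disk. To our knowledge, neither the existence of a second solution nor the uniqueness of the classical solution among those with $g>0$ has been proved. Our main result gives both.

\begin{theorem}\label{thm:main}
For $s=0$ problem (\ref{eq:vK},\ref{eq:bc}) has infinitely many solutions. More precisely:
\begin{itemize}
\item For every $n\geq0$ the set of solutions with exactly $n$ cells is nonempty and finite. For each of these solutions $f$ has a positive limit, and $f'$, $g$ decay exponentially.
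\item There is exactly one solution $(f_0,g_0)$ without cells. It satisfies $f_0'>0$, $g_0>0$ and $g_0'<0$ on $(0,\infty)$.
\item For every solution other than $(f_0,g_0)$ the function $g$ changes sign.
\end{itemize}
Moreover, $(f_0,g_0)$ is transversal. Namely, in the phase space $\mathbb{R}^5$ with coordinates $(f,f',f'',g,g')$ put
\begin{eqnarray*}
\mathcal S&=&\{\mbox{initial data of nonconstant solutions of (\ref{eq:vK}) such that}\\
 & &\ \ (f,f',g)\to(c,0,0)\mbox{ as $z\to\infty$, for some $c>0$}\},\\
\Pi&=&\{f=f'=0,\ g=1\}.
\end{eqnarray*}
Then $\mathcal S$ is a three-dimensional immersed manifold, and it meets the plane $\Pi$ transversally at the initial data of $(f_0,g_0)$.
\end{theorem}

The multiplicity survives a slow rotation of the outer fluid.

\begin{theorem}\label{thm:rot}
For every $n\geq0$ there is $s_n>0$ such that for $|s|<s_n$ problem (\ref{eq:vK},\ref{eq:bc}) has a solution with exactly $n$ cells.
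\end{theorem}

For $s<0$ we know of no earlier existence proof without suction through the disk, even for $n=0$. We do not prove that the solution with $n\geq1$ cells is unique, nor that $\inf_n s_n>0$, although the computations suggest both. We also do not exclude solutions with infinitely many cells.

The closest rigorous result is due to Kreiss and Parter \cite{KP}, who proved nonuniqueness for the flow between \emph{two} disks. Their many-cell solutions are obtained by singular perturbation as the viscosity tends to zero. For one disk the viscosity scales out, so the problem contains no small parameter.

We follow the scheme by which Wilczak and Zgliczy\'nski \cite{WZ} obtained connecting orbits for a singular Ginzburg--Landau equation. One parameterizes the invariant manifold near the end of the orbit and controls it by cone conditions, that is, by quadratic forms which are monotone along solutions of a nonautonomous equation (see also \cite{Z}). One then shoots from this manifold and reads transversality from the derivative of the shooting function. In \cite{WZ} the manifolds are continued by a rigorous numerical integrator, which yields finitely many orbits. To get infinitely many we need cones that are valid along the whole orbit.

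Up to symmetries, $\mathcal S$ consists of a one-parameter family of orbits. We follow them from infinity and look for a double zero of $f$, where the disk can be placed. There are three difficulties:
\begin{description}
\item[1.] the orbits may blow up, so a cell could be created at the end of the interval of existence rather than at a double zero,
\item[2.] we need orbits with arbitrarily many cells,
\item[3.] uniqueness requires the sign of a derivative along an orbit which is not known explicitly.
\end{description}

For the first difficulty we use two cones. One comes from McLeod's monotonicity lemma for $(f'')^2+(g')^2$ \cite{M2,M3}. The other is defined by the form $2ff''-(f')^2$. It is open and invariant, it contains no cells, and every orbit which stops producing cells enters it.

The second difficulty is resolved by a Liouville type lemma. It shows that at the end of a large cell the orbit is close to the exact solution $f=-az^2$, $g=0$, and therefore enters another large cell. The picture of cells joined by parabolic layers is known from \cite{D,KP}, but here a compactness argument replaces matched asymptotics.

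For the third difficulty we take $f$ as the independent variable, as in the Crocco and von Mises transformations of boundary layer theory. The variational equation then has an invariant orthant.

The paper is organized as follows. Section~\ref{sec:tools} introduces the two cones, and Section~\ref{sec:local} constructs the local manifold. Section~\ref{sec:global} studies the orbits far from the equilibrium. Section~\ref{sec:der} contains the derivative estimate. Theorems~\ref{thm:main} and~\ref{thm:rot} are proved in Sections~\ref{sec:proof} and~\ref{sec:rot}.

\section{Geometric tools for the swirling flow equations}\label{sec:tools}

\subsection{Notation}

Until Section~\ref{sec:rot} we take $s=0$. Since we shoot from infinity, we reverse the variable and put
$$F(x)=-f(-x),\qquad G(x)=g(-x).$$
The pair $(F,G)$ again solves (\ref{eq:vK}), and the stable manifold becomes an unstable one. With $W=F'+iG$ and $U=W'$ the equations read
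\begin{equation}\label{eq:sys}
 F'=\re W,\qquad W'=U,\qquad U'=W^2-2FU.
\end{equation}
We write $X=(F,W,U)\in\mathbb{R}\times\mathbb{C}^2$. Solutions are real-analytic. The system is invariant under translations, under $G\mapsto-G$, and under the scaling
$$(F,W,U)(x)\mapsto(\ell F,\ell^2W,\ell^3U)(\ell x),\qquad \ell>0.$$
The letters $c,C$ denote positive constants which may change from line to line.

Along a solution we put
$$E=\exp\left(2\int F\right),\qquad \Phi=|U|^2,\qquad M=2FF''-(F')^2,$$
where any primitive of $F$ may be used. The second equation in (\ref{eq:vK}) is
\begin{equation}\label{eq:G}
 (G'E)'=2F'GE.
\end{equation}
It is linear in $G$, so either $G\equiv0$ or all zeros of $G$ are simple. Differentiating (\ref{eq:sys}) we get $U''+2FU'=2iGU$, that is,
\begin{equation}\label{eq:U}
 (F'''E)'=-2GG'E,\qquad (G''E)'=2F''GE.
\end{equation}
We also have $(U+2FW)'=W^2+2F'W$, that is,
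\begin{equation}\label{eq:flux}
 (F''+2FF')'=3(F')^2-G^2,\qquad (G'+2FG)'=4F'G.
\end{equation}
Finally,
\begin{equation}\label{eq:M}
 F'''=-M-G^2,\qquad \left(\sqrt{|F|}\right)''=\frac{M}{4|F|^{3/2}}\quad\mbox{where }F\neq0.
\end{equation}

\subsection{Cone conditions}

The function $\Phi'=2\re(U'\overline U)$ is a quadratic form in $(U,U')$, and $M$ is a quadratic form in $(F,F',F'')$. From $U''+2FU'=2iGU$ and from $M'=2FF'''$ we obtain the two cone conditions
\begin{eqnarray}
 (\Phi'E)'&=&2|U'|^2E, \label{eq:cc1}\\
 (ME)'&=&-2FG^2E. \label{eq:cc2}
\end{eqnarray}
Identity (\ref{eq:cc1}) is McLeod's.

\begin{definition}
A solution of (\ref{eq:sys}) is \emph{admissible} if $\Phi'>0$ everywhere. A \emph{cell} is a maximal interval on which $F>0$, and its \emph{size} is the integral of $F$ over it. A \emph{wall point} is a point at which $F=F'=0$. The \emph{trapping cone} is the open set
$$\trap=\{X\ |\ F<0,\ M>0\}.$$
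\end{definition}
The size of a cell is invariant under scaling.

\begin{lemma}\label{lem:cone1}
Let $X$ be a nonconstant solution on an interval unbounded from the left, and assume that $W\to0$ as $x\to-\infty$. Then $X$ is admissible and $\Phi\to0$ as $x\to-\infty$.
\end{lemma}
\textbf{Proof:}
First we show that $|U|\geq c>0$ cannot hold on a half-line $(-\infty,x_1]$. If it does, write $U=|U|e^{i\theta}$. By (\ref{eq:sys}), $\theta'=\im(W^2/U)\to0$ as $x\to-\infty$. Hence
$$|W(x)-W(x-1)|=\left|\int_{x-1}^xU\right|\geq c/2$$
for all sufficiently negative $x$, which contradicts $W\to0$.

Suppose that $\Phi'(x_1)\leq0$. By (\ref{eq:cc1}), $\Phi$ is nonincreasing on $(-\infty,x_1]$, so by the first step it vanishes there. Then $W\equiv0$ and $X$ is constant. Thus $\Phi'>0$ everywhere. The first step now shows that the limit of $\Phi$ at $-\infty$ is zero.
\qed

\begin{lemma}\label{lem:cone2}
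Let $X$ be admissible.
\begin{itemize}
\item[1.] If $F'(x_0)=0$ and $F(x_0)\geq0$, then $F''(x_0)<0$ and $G(x_0)\neq0$. In particular, a zero of $F$ which is an endpoint of a cell is simple.
\item[2.] If $X(x_1)\in\trap$, then $X(x)\in\trap$ for all $x\geq x_1$ in the domain of $X$.
\item[3.] If $x_0$ is a wall point, then $X(x)\in\trap$ for all $x>x_0$ in the domain of $X$. In particular, there is at most one wall point.
\item[4.] The function $\sqrt F$ is concave on every cell whose left endpoint is a zero of $F$.
\end{itemize}
\end{lemma}
\textbf{Proof:}
At a point where $F'=0$ we have $W^2=-G^2$, so $U'\overline U=-G^2\overline U-2F\Phi$. The real and imaginary parts give
\begin{equation}\label{eq:crit}
 -G^2F''=\tfrac12\Phi'+2F\Phi,\qquad \im(U'\overline U)=G^2G'\qquad\mbox{where }F'=0.
\end{equation}
The first identity implies assertion 1.

By (\ref{eq:cc2}), $M$ stays positive as long as $F\leq0$. At a zero of $F$ we have $M=-(F')^2\leq0$. Hence a solution in $\trap$ cannot reach $F=0$, and assertion 2 follows.

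At a wall point $M=0$, $F''<0$ and $G\neq0$. Just to the right of it we therefore have $F<0$ and, by (\ref{eq:cc2}), $M>0$. This gives assertion 3.

At the left endpoint of a cell $M\leq0$. By (\ref{eq:cc2}), $M\leq0$ on the whole cell, and assertion 4 follows from (\ref{eq:M}).
\qed

\section{Estimates for the unstable manifold for $x\to-\infty$}\label{sec:local}

\subsection{Local parameterization}

For use in Section~\ref{sec:rot} we include a small rotation $\eps$ at infinity and consider
\begin{equation}\label{eq:sys-eps}
 F'=\re W,\qquad W'=U,\qquad U'=W^2+\eps^2-2FU.
\end{equation}
For $\eps=0$ the expansion below is the beginning of Cochran's series \cite{C}.

\begin{lemma}\label{lem:local}
There are $L>0$ and solutions $X_{\alpha,\eps}$ of (\ref{eq:sys-eps}) on $(-\infty,-L]$, where $\alpha\in\mathbb{R}$ and $|\eps|\leq1/8$, with the following properties.
\begin{itemize}
\item We have $F<-1/4$ on $(-\infty,-L]$, and $X_{\alpha,\eps}\to(-1/2,i\eps,0)$ exponentially as $x\to-\infty$. The point $X_{\alpha,\eps}(-L)$ is continuous in $(\alpha,\eps)$.
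\item The solution $X_\alpha:=X_{\alpha,0}$ is a real-analytic function of $\eta=e^{x+i\alpha}$ in a disc $|\eta|<2e^{-L}$, and
\begin{equation}\label{eq:exp}
 F=-\tfrac12+\re\eta-\tfrac14|\eta|^2+O(|\eta|^3),\qquad W=\eta-\tfrac12|\eta|^2+O(|\eta|^3).
\end{equation}
\item The solution $X_{-\alpha}$ is obtained from $X_\alpha$ by changing the sign of $G$.
\end{itemize}
\end{lemma}
\textbf{Proof:}
Put $W=i\eps+V$ and $F=-\frac12+\int_{-\infty}^x\re V$. Then (\ref{eq:sys-eps}) becomes
$$V''-V'-2i\eps V=\mathcal N(V),\qquad \mathcal N(V)=V^2-2V'\int_{-\infty}^x\re V.$$
The characteristic roots $\lambda_\pm=\frac12(1\pm\sqrt{1+8i\eps})$ satisfy $1\leq\re\lambda_+\leq1.1$ and $\re\lambda_-\leq0$. For $\zeta\in\mathbb{C}$ with $|\zeta|<2$ consider the equation
\begin{equation}\label{eq:fix}
 V(x)=\zeta e^{\lambda_+x}+\int_{-\infty}^x\frac{e^{\lambda_+(x-t)}-e^{\lambda_-(x-t)}}{\lambda_+-\lambda_-}\,\mathcal N(V)(t)\,dt
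\end{equation}
in the space of $C^1$ functions with the norm $\|V\|=\sup_{x\leq-L}e^{-3x/4}(|V|+|V'|)$.

The first term has norm at most $Ce^{-L/4}$. Since $|\mathcal N(V)|\leq C\|V\|^2e^{3x/2}$, the second term is a bounded quadratic map of norm at most $Ce^{-3L/4}$. Hence for every sufficiently large $L$ the right-hand side is a uniform contraction of the unit ball. Its fixed point is continuous in $(\zeta,\eps)$ and real-analytic in $\zeta$. Taking $\zeta=e^{i\alpha}$ we obtain the first assertion.

Let $\eps=0$. By uniqueness, $V(x+h;\zeta)=V(x;\zeta e^h)$ for $h\leq0$. So the solution is a real-analytic function of $\zeta e^x$. We have $\mathcal N(\zeta e^x)=-|\zeta|^2e^{2x}$, and one iteration of (\ref{eq:fix}) gives (\ref{eq:exp}). The last assertion holds because for $\eps=0$ equation (\ref{eq:fix}) commutes with complex conjugation.
\qed

From now on $X_\alpha=(F_\alpha,W_\alpha,U_\alpha)$ is extended to its maximal interval of existence $(-\infty,x_*(\alpha))$, and $G_\alpha=\im W_\alpha$. It depends analytically on $\alpha$, and it is admissible by Lemma~\ref{lem:cone1}.

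\subsection{Characterization of the manifold}

The asymptotics of solutions of (\ref{eq:vK},\ref{eq:bc}) were studied in \cite{M2}. We need only the following fact, which we prove directly.

\begin{lemma}\label{lem:char}
Let $X$ be a nonconstant solution of (\ref{eq:sys}) such that $W\to0$ as $x\to-\infty$ and $\limsup_{x\to-\infty}F<0$. Then, after a scaling and a translation, $X=X_\alpha$ for some $\alpha$.
\end{lemma}
\textbf{Proof:}
Suppose that $F\leq-\delta<0$ near $-\infty$. By Lemma~\ref{lem:cone1} and (\ref{eq:cc1}) we have $0<\Phi'\leq C/E\leq Ce^{2\delta x}$ there. Since $\Phi$ and $W$ tend to zero, we get $|U|+|W|\leq Ce^{\delta x}$. Therefore $F$ converges exponentially to a negative limit, which we scale to $-1/2$.

Now the same bound holds with $\delta=0.45$, and $E$ is comparable to $e^{-x}$. Integrating $(UE)'=W^2E$ we improve the bound to $|U|+|W|\leq Ce^{0.9x}$.

The difference between $W$ and the integral in (\ref{eq:fix}), taken with $\eps=0$ and $V=W$, solves $v''=v'$ and tends to zero at $-\infty$. So it equals $\zeta e^x$. After a translation, $|\zeta|$ is $0$ or $1$. If $L$ is large enough, then $\|W\|\leq1$, so $W$ is the fixed point of (\ref{eq:fix}). The case $\zeta=0$ gives a constant solution and is excluded.
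\qed

\section{Estimates for the orbits far from the equilibrium}\label{sec:global}

\subsection{The end of an orbit}

\begin{lemma}\label{lem:end}
Consider $X_\alpha$ and put $x_*=x_*(\alpha)$.
\begin{itemize}
\item[1.] If $F>0$ on some interval $(x_1,x_*)$, then $x_*=\infty$ and the cell containing this interval has infinite size.
\item[2.] If $F\leq0$ on some interval $(x_1,x_*)$, then $X_\alpha$ enters $\trap$.
\end{itemize}
\end{lemma}
\textbf{Proof:}
In the second case assume, for a contradiction, that $X_\alpha$ never enters $\trap$. A zero of $F$ in $(x_1,x_*)$ would be a wall point, so by Lemma~\ref{lem:cone2} we have $F<0$ and $M\leq0$ on this interval. Thus in both cases $\sqrt{|F|}$ is positive and concave on $(x_1,x_*)$.

Suppose that $x_*<\infty$. Then $F$ is bounded and monotone on some $[x_2,x_*)$, so $F'$ is integrable there. The pair $(G,G')$ solves a linear system with integrable coefficients, hence it is bounded. Put $\mu(x)=\max_{[x_2,x]}|F'|$. Since $\int_{x_2}^x(F')^2\leq C\mu(x)$, the first identity in (\ref{eq:flux}) gives $|F''|\leq C(1+\mu)$. By the Gronwall inequality $F'$ and $F''$ are bounded. This contradicts the maximality of $x_*$.

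So $x_*=\infty$. A positive concave function on $(x_1,\infty)$ is nondecreasing and has a bounded derivative at infinity. Hence for large $x$
$$c\leq|F|\leq Cx^2,\qquad |F'|\leq Cx.$$
This proves the first assertion.

In the second case $F\leq-c$, so by (\ref{eq:cc1}) the function $\Phi$ grows at least exponentially. On the other hand, (\ref{eq:flux}) gives
$$G^2=3(F')^2-F'''-(F^2)''.$$
Multiply this by a translate of a fixed nonnegative bump function and integrate by parts. We obtain $\int_x^{x+1}G^2\leq Cx^4$, and hence $\int_x^{x+1}|W|^2\leq Cx^4$. Since $|(U+2FW)'|\leq3|W|^2$, it follows that $|U+2FW|\leq Cx^5$. Therefore $\int_x^{x+1}\Phi\leq Cx^{10}$, a contradiction.
\qed

In particular, the right endpoint of a bounded cell of $X_\alpha$ lies in the domain of $X_\alpha$.

\subsection{A Liouville type lemma}

\begin{lemma}\label{lem:liouville}
Let $X$ solve (\ref{eq:sys}) on $(-\infty,0]$. Assume that $U$ is bounded, $F>0$ on $(-\infty,0)$ and $F(0)=0$. Then $G\equiv0$ and $F=ax^2$ for some $a>0$.
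\end{lemma}
\textbf{Proof:}
We first show that $M\leq0$. By (\ref{eq:cc2}) the function $ME$ is nonincreasing, while $E$ is increasing. If $M(x_1)>0$, then $M\geq M(x_1)$ on $(-\infty,x_1]$. By (\ref{eq:M}), $F'''\leq-M(x_1)$ there, which is impossible because $F''$ is bounded.

Hence $\sigma=\sqrt F$ is positive and concave on $(-\infty,0)$. It is therefore nonincreasing, and on $(-\infty,-1]$ we have
\begin{equation}\label{eq:sigma}
 c\leq\sigma\leq C|x|,\qquad -C\leq\sigma'\leq0.
\end{equation}
As $x\to-\infty$, either $\sigma\to\infty$ or $\sigma'\to0$. So $|F'|/F^2=2|\sigma'|/\sigma^3\to0$, and we can fix $x_1\leq-1$ such that $3|F'|<F^2$ on $(-\infty,x_1]$. Moreover $W=O(|x|)$ and $U'=O(x^2)$, while $E$ tends to zero exponentially. Thus
\begin{equation}\label{eq:limits}
 G'E,\ G''E,\ F'''E\to0\qquad\mbox{as }x\to-\infty.
\end{equation}

Suppose that $G\not\equiv0$. We work on $(-\infty,x_1]$. The function $D=GG'+FG^2$ satisfies
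$$D'=(G')^2+3F'G^2.$$
At a point where $D\leq0$ we have $|G'|\geq F|G|$ and $(G,G')\neq(0,0)$, so $D'>0$. If $D(x_2)\leq0$, it follows that $D<0$ on $(-\infty,x_2)$. Then $(G^2)'<-2FG^2$ there, and $|G|$ grows exponentially as $x\to-\infty$. This contradicts $W=O(|x|)$. Hence $D>0$. In particular $G$ has no zeros, and we may assume that $G>0$.

Now we use (\ref{eq:limits}) three times. From (\ref{eq:G}) and $F'\leq0$ we get $G'\leq0$. From the first identity in (\ref{eq:U}) we then get $F'''\geq0$. This implies $F''\geq0$, since otherwise $F''\leq-c$ near $-\infty$, against $F>0$. From the second identity in (\ref{eq:U}) we get $G''\geq0$.

Thus $G$ is convex and nonincreasing. It is not constant, for otherwise (\ref{eq:G}) would make $F$ constant and (\ref{eq:M}) would give $G=0$. Therefore $G\geq c|x|$ near $-\infty$. By (\ref{eq:M}) and (\ref{eq:sigma}),
$$\sigma''=-\frac{F'''+G^2}{4\sigma^3}\leq-\frac{c}{|x|}$$
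near $-\infty$. This contradicts the boundedness of $\sigma'$.

So $G\equiv0$. By (\ref{eq:U}) and (\ref{eq:limits}), $F'''\equiv0$, and by (\ref{eq:M}), $M\equiv0$. Hence $F$ is a polynomial of degree at most two with $F(0)=F'(0)=0$.
\qed

\subsection{Large cells}

\begin{lemma}\label{lem:large}
For every $R>0$ there is $R'>0$ with the following property. For any $\alpha$, every bounded cell of $X_\alpha$ of size at least $R'$ is followed, somewhere to its right, by a cell of size at least $R$.
\end{lemma}
\textbf{Proof:}
Suppose that this fails for some $R$. After translations and scalings we obtain admissible solutions $X_k$ with cells $(a_k,0)$ such that
$$\Phi_k(0)=1,\qquad \int_{a_k}^0F_k\to\infty,$$
and such that no cell of $X_k$ in $x>0$ has size at least $R$.

By admissibility $|U_k|\leq1$ on $(-\infty,0]$. Put $w=|W_k(0)|$. On $[-1,0]$ we have $|W_k-W_k(0)|\leq1$ and $|F_k|\leq w+1$. Integrating $W_k^2=U_k'+2F_kU_k$ over this interval we get
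$$w^2-2w-1\leq2+2(w+1),$$
so $w\leq5$. Hence the $X_k$ are uniformly bounded on compact subsets of $(-\infty,0]$, and in particular $a_k\to-\infty$.

Pass to a subsequence for which $X_k(0)$ converges. Then $X_k$ converges locally uniformly on $(-\infty,0]$ to a solution $X$ with
$$|U|\leq1,\qquad |U(0)|=1,\qquad F\geq0,\qquad F(0)=0.$$
By Lemma~\ref{lem:cone2}, $\sqrt F$ is concave on $(-\infty,0]$. If $F$ vanished at a negative point, it would vanish identically. Then (\ref{eq:M}) would give $G\equiv0$, against $|U(0)|=1$. So Lemma~\ref{lem:liouville} applies, and $F=x^2/2$, $G=0$.

This solution exists on all of $\mathbb{R}$. By continuous dependence on initial data, for any $T>1$ the solutions $X_k$ with large $k$ exist on $[0,T]$, and $F_k\to x^2/2$ uniformly there. Choose $T$ with $(T^3-1)/6>R$. Then for large $k$ the interval $[1,T]$ lies in a cell of size greater than $R$, a contradiction.
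\qed

\section{The estimate for the derivative with respect to the shooting parameter}\label{sec:der}

\begin{lemma}\label{lem:der}
Let $\alpha\in[0,\pi]$. Assume that $X_\alpha$ has a wall point $x_0$ and that $F_\alpha<0$ on $(-\infty,x_0)$. Then $F_\alpha'$, $G_\alpha$ and $G_\alpha'$ are positive on $(-\infty,x_0)$, and
$$\frac{\partial F_\alpha}{\partial\alpha}(x_0)<0.$$
\end{lemma}
\textbf{Proof:}
We drop the index $\alpha$. By Lemma~\ref{lem:cone2} the orbit does not meet $\trap$ before $x_0$, so $\sqrt{-F}$ is positive and concave on $(-\infty,x_0)$. It is not constant on any half-line. Hence its derivative is negative, and $F'>0$.

By (\ref{eq:exp}) we have $F'=e^x\cos\alpha-\frac12e^{2x}+O(e^{3x})$, so $\alpha<\pi/2$. Also $\alpha\neq0$, because $G(x_0)\neq0$. Thus $G$ and $G'$ are positive near $-\infty$, and by (\ref{eq:G}) they remain positive up to $x_0$.

On $(-\infty,x_0)$ we take $F$ as the independent variable. Put
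$$y=F',\qquad Y=\tfrac12y^2,\qquad A=F''+2FF',\qquad B=G'+2FG.$$
By (\ref{eq:flux}),
$$\frac{dY}{dF}=A-2Fy,\qquad \frac{dA}{dF}=3y-\frac{G^2}{y},\qquad \frac{dG}{dF}=\frac{B-2FG}{y},\qquad \frac{dB}{dF}=4G.$$
For any of these quantities $Q$, let
$$\hat Q=\partial_\alpha Q-\frac{Q'}{F'}\,\partial_\alpha F$$
be its derivative with respect to $\alpha$ at fixed $F$. We differentiate the system, use $\hat Y=y\hat y$, and return to the variable $x$. This gives
\begin{equation}\label{eq:var}
\begin{aligned}
 \hat Y'&=y\hat A-2F\hat Y, &\qquad \hat A'&=\left(3+\frac{G^2}{y^2}\right)\hat Y-2G\hat G,\\
 \hat G'&=\hat B-2F\hat G-\frac{G'}{y^2}\hat Y, &\qquad \hat B'&=4y\hat G.
\end{aligned}
\end{equation}
In the unknowns $(-\hat Y,-\hat A,\hat G,\hat B)$ all off-diagonal coefficients of (\ref{eq:var}) are nonnegative. So the open cone
$$\mathcal C=\{\hat Y<0,\ \hat A<0,\ \hat G>0,\ \hat B>0\}$$
is forward invariant on $(-\infty,x_0)$.

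We check that the solution starts in $\mathcal C$. Put $\xi=F+\frac12$ and $\tau=\tan\alpha>0$. Since $\cos\alpha>0$, Lemma~\ref{lem:local} shows that $e^x$ is an analytic function of $(\xi,\tau)$ for $\xi$ near zero, and so are $y,A,G,B$. From (\ref{eq:exp}) we find
\begin{equation*}
\begin{aligned}
 y&=\xi-\tfrac14(1+\tau^2)\xi^2+O(\xi^3), &\qquad A&=\tfrac12(3-\tau^2)\xi^2+O(\xi^3),\\
 G&=\tau\xi+O(\xi^2), &\qquad B&=2\tau\xi^2+O(\xi^3).
\end{aligned}
\end{equation*}
By analyticity these expansions can be differentiated with respect to $\tau$. Hence $(\hat Y,\hat A,\hat G,\hat B)\in\mathcal C$ for small $\xi>0$, and therefore on all of $(-\infty,x_0)$.

The function $\hat Y=F'\partial_\alpha F'-F''\partial_\alpha F$ is continuous up to $x_0$. It is negative on $(-\infty,x_0)$, and $(\hat YE)'=y\hat AE<0$ there. Consequently
$$0>\hat Y(x_0)=-F''(x_0)\,\partial_\alpha F(x_0).$$
Since $F''(x_0)<0$ by Lemma~\ref{lem:cone2}, the proof is complete.
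\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Reduction to one parameter.}

For $\alpha\in[0,\pi]$ we define $N(\alpha)\in\{0,1,\ldots,\infty\}$ as follows. If all cells of $X_\alpha$ are bounded, then $N(\alpha)$ is their number. If some cell is unbounded, then $N(\alpha)=\infty$. For $n\geq0$ put
$$Z_n=\{\alpha\in[0,\pi]\ |\ N(\alpha)=n\mbox{ and $X_\alpha$ has a wall point}\}.$$

\begin{lemma}\label{lem:bij}
No solution of (\ref{eq:vK},\ref{eq:bc}) with $s=0$ has an unbounded cell. The solutions with exactly $n$ cells are in bijection with $Z_n$. The solution corresponding to $\alpha\in Z_n$ is
\begin{equation}\label{eq:rescale}
 f(z)=-\ell F_\alpha(x_0-\ell z),\qquad g(z)=\frac{G_\alpha(x_0-\ell z)}{G_\alpha(x_0)},\qquad \ell=|G_\alpha(x_0)|^{-1/2},
\end{equation}
where $x_0$ is the wall point of $X_\alpha$.
\end{lemma}
\textbf{Proof:}
Let $\alpha\in Z_n$. By Lemma~\ref{lem:cone2} the wall point is unique, $G_\alpha(x_0)\neq0$, and all cells lie to the left of $x_0$. So (\ref{eq:rescale}) is a solution with $n$ cells. It determines $\alpha$, because $\alpha=\lim_{z\to\infty}\arg(f'+i|g|)$.

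Conversely, take a solution of (\ref{eq:vK},\ref{eq:bc}), and let $X$ be its reflection, defined on $(-\infty,0]$. By Lemma~\ref{lem:cone1}, $X$ is admissible, so $U$ is bounded. An unbounded cell would give $G\equiv0$ by Lemma~\ref{lem:liouville}, against $G(0)=1$.

Since $F(0)=0$, Lemma~\ref{lem:cone2} shows that for $x<0$ the orbit has no wall points and does not meet $\trap$. If there are finitely many cells, it follows that $F<0$ and $M\leq0$ on some half-line $(-\infty,a)$. There $\sqrt{-F}$ is positive and concave, hence nonincreasing. So $\limsup_{x\to-\infty}F<0$.

By Lemma~\ref{lem:char}, $X$ equals some $X_\alpha$ up to scaling and translation. Changing the sign of $G$ if necessary, we get $\alpha\in[0,\pi]$. Then $\alpha\in Z_n$, where $n$ is the number of cells, and the condition $g(0)=1$ forces (\ref{eq:rescale}).
\qed

\subsection{Shooting along the manifold.}

\begin{lemma}\label{lem:open}
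We have $N(0)=\infty$ and $N(\pi)=0$. For every $n$ the set $\{\alpha\ |\ N(\alpha)\geq n\}$ is open in $[0,\pi]$.
\end{lemma}
\textbf{Proof:}
For $\alpha=\pi$, (\ref{eq:exp}) gives $M=e^x+O(e^{2x})$. The orbit starts in $\trap$, so it has no cells and no wall point.

For $\alpha=0$ we have $G\equiv0$, and $F',F'',F'''$ are positive near $-\infty$. By (\ref{eq:U}), $F'''E$ is constant, so these three functions are positive everywhere. Since $F''<0$ in $\trap$, the orbit never enters $\trap$. By Lemma~\ref{lem:end} the increasing function $F$ becomes positive, and it has an unbounded cell.

Let $N(\alpha_0)\geq n$. Suppose first that $X_{\alpha_0}$ has at least $n$ cells. By Lemma~\ref{lem:cone2} they are separated by points where $F<0$. These sign changes persist, so $N\geq n$ near $\alpha_0$.

Otherwise $X_{\alpha_0}$ has an unbounded cell, whose size is infinite by Lemma~\ref{lem:end}. Put $R_1=1$, and let $R_{k+1}$ be the number $R'$ given by Lemma~\ref{lem:large} for $R=R_k$. For $\alpha$ near $\alpha_0$ the orbit $X_\alpha$ has a cell of size at least $R_n$. Applying Lemma~\ref{lem:large} repeatedly, we either meet an unbounded cell or find $n$ different cells. In both cases $N(\alpha)\geq n$.
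\qed

\begin{lemma}\label{lem:shoot}
Let $N(\alpha_0)=n<\infty$. Then there is an interval $I$, a neighborhood of $\alpha_0$ in $[0,\pi]$, with the following properties.
\begin{itemize}
\item[1.] If $X_{\alpha_0}$ has no wall point, then for $\alpha\in I$ we have $N(\alpha)=n$, and $X_\alpha$ has no wall point.
\item[2.] If $X_{\alpha_0}$ has a wall point $x_0$, then there is an analytic function $m:I\to\mathbb{R}$ with
$$m(\alpha_0)=0,\qquad m'(\alpha_0)=\partial_\alpha F_\alpha(x_0)|_{\alpha=\alpha_0}.$$
For $\alpha\in I$ we have $N(\alpha)=n+1$ if $m(\alpha)>0$, and $N(\alpha)=n$ if $m(\alpha)\leq0$. The orbit $X_\alpha$ has a wall point if and only if $m(\alpha)=0$.
\end{itemize}
\end{lemma}
\textbf{Proof:}
By Lemma~\ref{lem:end} there is $x_1$ such that $X_{\alpha_0}(x_1)\in\trap$. Since $\trap$ is open, the same holds for $\alpha$ near $\alpha_0$. By Lemmas~\ref{lem:cone2} and~\ref{lem:local}, all zeros of $F_\alpha$ then lie in the fixed interval $(-L,x_1)$, and $F_\alpha$ is negative at its endpoints. On $[-L,x_1]$ we have $F_\alpha\to F_{\alpha_0}$ in $C^2$ as $\alpha\to\alpha_0$.

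The function $F_{\alpha_0}$ has $2n$ simple zeros, namely the endpoints of its cells, and these persist. The only other possible zero is a wall point $x_0$. If there is none, we obtain assertion 1. Otherwise $F_{\alpha_0}''(x_0)<0$. So near $x_0$ the function $F_\alpha$ is strictly concave and has a unique critical point $x_0(\alpha)$, which is analytic in $\alpha$. The function $m(\alpha)=F_\alpha(x_0(\alpha))$ has the stated properties.
\qed

\textbf{Proof of Theorem~\ref{thm:main}:}

\emph{Finiteness.} Let $\alpha_0$ be an accumulation point of $Z_n$. By Lemma~\ref{lem:open}, $N(\alpha_0)\leq n$. We must be in the second case of Lemma~\ref{lem:shoot}, and $\alpha_0$ is a nonisolated zero of $m$. Hence $m\equiv0$ and $I\subset Z_n$. So the set of accumulation points of $Z_n$ is both open and closed in $[0,\pi]$. It does not contain $0$, because $N(0)=\infty$. It is therefore empty, and $Z_n$ is finite.

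\emph{Existence.} The set $\mathcal A_n=\{\alpha\ |\ N(\alpha)\geq n+1\}$ is open by Lemma~\ref{lem:open}. By Lemma~\ref{lem:shoot}, every point outside $\mathcal A_n\cup Z_n$ has a neighborhood disjoint from $\mathcal A_n$. Hence each component of $[0,\pi]\setminus Z_n$ is either contained in $\mathcal A_n$ or disjoint from it.

The component of $0$ is of the first kind and the component of $\pi$ is of the second kind. So there is $\alpha_n\in Z_n$ with a component of the first kind on its left and a component of the second kind on its right. For the function $m$ associated with $\alpha_n$ this means that
\begin{equation}\label{eq:sign}
 m(\alpha_n-\delta)>0>m(\alpha_n+\delta)\qquad\mbox{for all small }\delta>0.
\end{equation}
Lemmas~\ref{lem:bij} and~\ref{lem:local} now give the first assertion of the theorem.

\emph{Uniqueness of the solution without cells.} By Lemma~\ref{lem:der} we have $m'<0$ at every point of $Z_0$. So every point of $Z_0$ has a component of the first kind on its left and one of the second kind on its right. This is impossible for two consecutive points, hence $Z_0$ is a single point. The inequalities for $(f_0,g_0)$ follow from Lemma~\ref{lem:der} and (\ref{eq:rescale}).

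\emph{The sign of $g$.} Consider a solution with $g\geq0$, and let $X$ be its reflection. The zeros of $G$ are simple, so $G>0$ on $(-\infty,0]$. Put
$$J=\im(U'\overline U)=\im(W^2\overline U)=F''G''-F'''G'.$$
From $U''+2FU'=2iGU$ we get $(JE)'=2G\Phi E>0$. So $J$ has at most one zero.

Take a cell, which is bounded by Lemma~\ref{lem:bij}. Let $x_1$ be the maximum point of $F$ in it, and let $x_2\leq0$ be the next critical point of $F$. Then $F''(x_1)<0$, $F'<0$ on $(x_1,x_2)$, and $F''(x_2)\geq0$. By Lemma~\ref{lem:cone2}, $F(x_2)<0$. Thus the intervals $[x_1,x_2]$ belonging to different cells are disjoint.

We claim that $J$ vanishes in $[x_1,x_2]$. Suppose not. By (\ref{eq:crit}), $G'$ has the sign of $J$ at $x_1$ and at $x_2$. By (\ref{eq:G}), $G'E$ is monotone on $[x_1,x_2]$, so $G'$ has the sign of $J$ on the whole interval. Then
$$\left(\frac{F''}{|G'|}\right)'=-\frac{|J|}{(G')^2}<0,$$
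which gives $F''(x_2)<0$. This contradiction proves the claim.

Consequently there is at most one cell. By Lemma~\ref{lem:bij}, $X$ equals $X_\alpha$ up to scaling and translation, where $0<\alpha<\pi$. For this orbit (\ref{eq:exp}) gives $J=e^{3x}\sin\alpha+O(e^{4x})$, which is positive near $-\infty$. Hence $J>0$ everywhere. So there are no cells, and the solution is $(f_0,g_0)$.

\emph{Transversality.} By Lemma~\ref{lem:char}, in the reflected variables $\mathcal S$ is the image of the map
$$(\alpha,x,\ell)\mapsto\left(\ell F_\alpha(x),\ \ell^2W_\alpha(x),\ \ell^3U_\alpha(x)\right),\qquad \alpha\in\mathbb{R},\ x<x_*(\alpha),\ \ell>0.$$
By (\ref{eq:exp}) this map has rank three for $x$ near $-\infty$, and the flow preserves the rank. So it is an immersion.

The plane $\Pi$ is a level set of $(F,F',G)$. Let $\alpha\in Z_0$, and let $x_0$ be the wall point. The Jacobian matrix of $(\ell F_\alpha,\ell^2F_\alpha',\ell^2G_\alpha)$ with respect to $(\alpha,x,\ell)$ is triangular at $x=x_0$, with determinant
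$$2\ell^4\,\partial_\alpha F_\alpha(x_0)\,F_\alpha''(x_0)\,G_\alpha(x_0).$$
This is nonzero by Lemmas~\ref{lem:cone2} and~\ref{lem:der}.
\qed

\begin{rem}
The same argument would give uniqueness of the solution with $n\geq1$ cells if $m'$ were known to be negative on $Z_n$. The proof of Lemma~\ref{lem:der} does not extend to this case, because the signs in (\ref{eq:var}) change where $F'<0$.
\end{rem}

\section{Proof of Theorem~\ref{thm:rot}}\label{sec:rot}

Fix $n$. Let $\alpha_n\in Z_n$ satisfy (\ref{eq:sign}), and let $x_0$ be the wall point of $X_{\alpha_n}$. For $(\alpha,\eps)$ near $(\alpha_n,0)$ the solution $X_{\alpha,\eps}$ of Lemma~\ref{lem:local} extends beyond $x_0$, and it depends continuously on $(\alpha,\eps)$.

We argue as in Lemma~\ref{lem:shoot}. In a fixed small neighborhood of $x_0$ the function $F_{\alpha,\eps}$ is strictly concave and has a unique critical point $x_0(\alpha,\eps)$. To the left of this neighborhood it has exactly $n$ cells, and it is negative at the left end of the neighborhood. The functions
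$$m(\alpha,\eps)=F_{\alpha,\eps}(x_0(\alpha,\eps)),\qquad \gamma(\alpha,\eps)=G_{\alpha,\eps}(x_0(\alpha,\eps))$$
are continuous, and $\gamma(\alpha_n,0)\neq0$.

By (\ref{eq:sign}) we can choose first $\delta>0$ and then $\eps_0>0$ so that $\gamma$ has no zeros in the rectangle $K=[\alpha_n-\delta,\alpha_n+\delta]\times[-\eps_0,\eps_0]$, and
$$m(\alpha_n-\delta,\eps)>0>m(\alpha_n+\delta,\eps)\qquad\mbox{for }|\eps|\leq\eps_0.$$
Put $s_n=\eps_0/\max_K|\gamma|$, and let $|s|<s_n$. The function $\eps-s\gamma(\alpha,\eps)$ is positive on the side $\eps=\eps_0$ of $K$ and negative on the side $\eps=-\eps_0$. By the Poincar\'e--Miranda theorem there is a point of $K$ at which
$$m(\alpha,\eps)=0,\qquad \eps=s\gamma(\alpha,\eps).$$

Apply (\ref{eq:rescale}) to $X_{\alpha,\eps}$ and $x_0(\alpha,\eps)$ for this choice of $(\alpha,\eps)$. The resulting pair $(f,g)$ solves (\ref{eq:vK}), because $\ell^4\eps^2=s^2$. It satisfies (\ref{eq:bc}), because $g\to\eps/\gamma=s$. Finally, it has exactly $n$ cells.
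\qed

\end{document}
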